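\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\UU}{\mathbf U}
\newcommand{\jj}{\mathbf j}
\newcommand{\qq}{\mathbf q}
\newcommand{\ff}{\mathbf f}
\newcommand{\nn}{\mathbf n}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Dd}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\DeclareMathOperator{\Div}{div}

\title{\bf Leray's problem for heat conducting fluids:\\ steady flows with arbitrary fluxes in three-dimensional domains}
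\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady flows of a viscous heat conducting fluid in a bounded three-dimensional domain whose boundary has any number of components. Both the velocity and the temperature are prescribed on the boundary. For the incompressible Navier--Stokes--Fourier system we construct a weak solution for arbitrarily large data, provided the viscosity tends to infinity with the temperature, however slowly. The fluxes through the boundary components need only add up to zero, which is necessary. We also treat the compressible system with pressure $\rho^\gamma+\rho\theta$, for large $\gamma$ and arbitrary fluxes with non-negative sum. The proofs use the {\em ballistic energy} with a reference temperature that is large inside the domain. The resulting estimate replaces the Leray--Hopf inequality.
\end{abstract}

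\section{Introduction and general setting}

\subsection{Problem statement}

Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^3$ with boundary components $\Gamma_0,\dots,\Gamma_J$ and outer normal $\nn$. A steady flow with density $\rho$, velocity $\uu$ and temperature $\theta$, driven by a force $\ff$, satisfies the {\em Navier--Stokes--Fourier} system
\begin{align}
&\Div(\rho\uu)=0,\label{e1}\\
&\Div(\rho\uu\otimes\uu)+\nabla p=\Div\Ss+\rho\ff,\label{e2}\\
&\Div(\rho e\uu)+\Div\qq+p\Div\uu=\Ss:\nabla\uu.\label{e3}
\end{align}
The viscous stress and the heat flux are
\[
\Ss=2\mu(\theta)\Dd\uu+\eta(\theta)\Div\uu\,\mathbb I,\qquad
\Dd\uu=\tfrac12(\nabla\uu+\nabla^\top\uu)-\tfrac13\Div\uu\,\mathbb I,\qquad
\qq=-\kappa(\theta)\nabla\theta.
\]
We consider two models for the pressure $p$, the internal energy $e$ and the entropy $s$. In both, $c_v>0$ is a constant.
\begin{itemize}
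\item[(I)] {\em Incompressible fluid:} $\rho\equiv1$, $e=c_v\theta$, $s=c_v\log\theta$, and $p$ is an unknown.
\item[(C)] {\em Compressible fluid:} $p=\rho^\gamma+\rho\theta$, $e=\frac{\rho^{\gamma-1}}{\gamma-1}+c_v\theta$, $s=c_v\log\theta-\log\rho$.
\end{itemize}

\paragraph{Boundary conditions.} We write $b=\uu_B\cdot\nn$, $b^\pm=\max\{\pm b,0\}$, and prescribe
\begin{equation}\label{bc}
\uu=\uu_B,\quad\theta=\theta_B\ \text{ on }\partial\Omega,\qquad\text{and in case (C) also}\quad\rho=\rho_B\ \text{ on }\{b<0\}.
\end{equation}
The fluxes of the boundary velocity are
\[
F_i=\int_{\Gamma_i}b,\qquad\Phi=F_0+\dots+F_J.
\]
In case (I) the condition $\Phi=0$ is necessary for solvability. {\em Leray's problem} asks whether it is sufficient. We answer this question for \eqref{e1}--\eqref{bc} when the viscosity grows with the temperature, as it does for gases.

\subsection{Bibliographic comments and main goal of the work}

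For constant viscosity the question goes back to J.~Leray \cite{Leray}. The classical argument extends $\uu_B$ in such a way that the convective term is dominated by the dissipation. This is the Leray--Hopf inequality. It gives a solution when all $F_i$ vanish or are small \cite[Chapter IX]{Galdi}, but it fails for general fluxes, as A.~Takeshita showed \cite{Takeshita}. M.~Korobkov, K.~Pileckas and R.~Russo \cite{KPR} solved the problem for plane and for axially symmetric flows; see Z.~Zhang \cite{Zhang} for Lipschitz domains. We know of no result that allows arbitrary fluxes of Dirichlet data in general three-dimensional domains, with or without heat conduction.

For compressible fluids, P.-L.~Lions \cite{Lions} and A.~Novotn\'y and M.~Pokorn\'y \cite{NP} constructed large steady solutions in domains with impermeable walls. The case of a prescribed wall temperature is treated in \cite{KPPS}. Flows with inflow and outflow have been found near particular solutions, see e.g.\ \cite{PP}. For large boundary data, E.~Feireisl and A.~Novotn\'y \cite{FN18} treated barotropic fluids with a hard sphere pressure, which bounds the density in advance. The recent paper \cite{MNPTW} works in the same framework. The closest heat conducting result is that of Z.~Guo and M.~Pokorn\'y \cite[Theorem 4]{GP}. They prescribe both velocity and temperature, but they assume a hard sphere pressure, $b\equiv0$, and smallness of the boundary velocity.

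Our main tool is the ballistic energy $\frac12\rho|\uu|^2+\rho e-\widetilde\theta\rho s$. It was introduced for the Dirichlet problem by N.~Chaudhuri and E.~Feireisl \cite{CF}. K.~Bhandari, B.~Huang and \v S.~Ne\v casov\'a \cite{BHN} used it on moving domains, and their paper is our starting point. There the reference temperature $\widetilde\theta$ is a fixed extension of $\theta_B$, whose role is to eliminate the unknown boundary heat flux. We exploit the fact that $\widetilde\theta$ is free inside $\Omega$ and that it multiplies the entropy production. Raising it in the interior shows that $\|\uu\|_{L^3}^2$ is of lower order than the total dissipation. Physically, a strongly dissipating flow is hot, and hence very viscous, away from the walls. A stabilizing effect of heating was observed, for other evolutionary problems, in \cite{MS,Tarfulea}.

Several other ingredients are borrowed. Testing the heat equation with nonlinear functions of $\theta$ follows \cite{Feireisl}, and the total energy formulation follows \cite{BFM}. The regularized continuity equation is modelled on \cite{FN18}, and the effective viscous flux argument is due to Lions \cite{Lions}. As in \cite{BHN}, we tie the small parameters of the approximation to a single scale.

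\subsection{Hypotheses}\label{hyp}

\noindent$\bullet$ {\bf Data.} We assume $\ff\in L^\infty(\Omega)$ and $\uu_B,\theta_B,\rho_B\in C^2(\partial\Omega)$, with $\theta_B>0$ and $\rho_B>0$.

\smallskip\noindent$\bullet$ {\bf Transport coefficients.} The functions $\mu,\eta,\kappa$ are continuous on $[0,\infty)$ and, with positive constants,
\begin{equation}\label{coef}
\underline\mu\le\mu(\theta)\le\overline\mu(1+\theta)^\alpha,\quad
0\le\eta(\theta)\le\overline\mu(1+\theta)^\alpha,\quad
\underline\kappa(1+\theta)^m\le\kappa(\theta)\le\overline\kappa(1+\theta)^m.
\end{equation}
In case (I) we assume
\begin{equation}\label{HI}
m\ge0,\qquad0<\alpha<m+1,\qquad\lim_{\theta\to\infty}\mu(\theta)=\infty.
\end{equation}
In case (C) we assume
\begin{equation}\label{HC}
m\ge3,\qquad0<\alpha\le1,\qquad\mu(\theta)\ge\underline\mu(1+\theta)^\alpha,\qquad\mu\text{ is Lipschitz},
\end{equation}
and we put $\nu=(m+1)/\alpha\ge4$.

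\smallskip\noindent$\bullet$ {\bf Notation.} We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $K(\theta)=\int_0^\theta\kappa$. The distance $d$ to $\partial\Omega$ is of class $C^2$ on $\{d\le\delta_0\}$ for some $\delta_0>0$. The function $w$ solves
\[
-\Delta w=1\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega.
\]
It belongs to $C^2(\overline\Omega)$, and $w\ge cd$ by Hopf's lemma. We fix $\UU\in C^1(\overline\Omega)$ with
\[
\UU=\uu_B\ \text{ on }\partial\Omega,\qquad\Div\UU=\Phi/|\Omega|,
\]
and always write $\vv=\uu-\UU$. Such a field is obtained by solving the Stokes problem with boundary value $\uu_B-\Phi x/(3|\Omega|)$, see \cite[Theorem IV.6.1]{Galdi}.

\section{Weak formulations}

The entropy production rate is
\[
\sigma=\frac1\theta\Big(\Ss:\nabla\uu+\frac{\kappa(\theta)}\theta|\nabla\theta|^2\Big).
\]

\noindent{\bf I. Continuity equation.} For all $\phi\in C^1(\overline\Omega)$,
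\begin{equation}\label{w1}
\io\rho\uu\cdot\nabla\phi=\ib\rho_\Gamma b\,\phi.
\end{equation}
In case (I), $\rho_\Gamma=1$. In case (C), $\rho_\Gamma\in L^\gamma(\partial\Omega;|b|\,{\rm d}S)$ is non-negative and equals $\rho_B$ on $\{b<0\}$.

\smallskip\noindent{\bf II. Momentum equation.} For all $\bphi\in C^1_c(\Omega;\mathbb R^3)$,
\begin{equation}\label{w2}
\io\big(\rho\uu\otimes\uu+p\mathbb I-\Ss\big):\nabla\bphi+\io\rho\ff\cdot\bphi=0.
\end{equation}

\noindent{\bf III. Entropy inequality.} For all non-negative $\phi\in C^1_c(\Omega)$,
\begin{equation}\label{w3}
\io\phi\,\sigma\le-\io\Big(\rho s\uu+\frac\qq\theta\Big)\cdot\nabla\phi.
\end{equation}

\noindent{\bf IV. Ballistic energy inequality.} For all positive $\widetilde\theta\in C^1(\overline\Omega)$ with $\widetilde\theta=\theta_B$ on $\partial\Omega$,
\begin{multline}\label{w4}
\io\widetilde\theta\,\sigma+\ib(\rho e-\theta\rho s)(\rho_\Gamma,\theta_B)\,b\\
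\le\io\Big[(\Ss-p\mathbb I):\nabla\UU-(\rho\uu\cdot\nabla)\UU\cdot\vv+\rho\ff\cdot\vv\Big]-\io\Big(\rho s\uu+\frac\qq\theta\Big)\cdot\nabla\widetilde\theta.
\end{multline}

\noindent{\bf V. Total energy equation.} In case (I), for all $\phi\in C^1_c(\Omega)$,
\begin{equation}\label{w5}
\io\Big[\Big(\frac12|\uu|^2+c_v\theta+p\Big)\uu+\qq-\Ss\uu\Big]\cdot\nabla\phi+\io\phi\,\ff\cdot\uu=0.
\end{equation}

\begin{defi}\label{def}
We call $(\rho,\uu,\theta,p)$ a weak solution of \eqref{e1}--\eqref{bc} if:
\begin{itemize}
\item $\vv\in W^{1,2}_0(\Omega)$, $p,\Ss\in L^{3/2}(\Omega)$, and in case (C) $0\le\rho\in L^{3\gamma/2}(\Omega)$;
\item $\theta>0$ a.e., $\theta\in W^{1,1}(\Omega)\cap L^{m+1}(\Omega)$ has trace $\theta_B$, $\log\theta\in W^{1,2}(\Omega)$, and $\sigma\in L^1(\Omega)$;
\item \eqref{w1}--\eqref{w4} hold, and in case (I) also \eqref{w5}.
\end{itemize}
\end{defi}

Relations \eqref{w1}--\eqref{w4} are the steady version of the formulation in \cite{CF}. A weak solution that is smooth on $\overline\Omega$, with $\rho,\theta>0$, is classical. Indeed, $\Sigma=\Div(\rho s\uu+\qq/\theta)-\sigma$ is non-negative by \eqref{w3}, while \eqref{w4} says that $\io(\theta-\widetilde\theta)\Sigma\le0$. Choosing $\widetilde\theta<\theta$ in $\Omega$ gives $\Sigma=0$, which is \eqref{e3}.

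\section{Main results}

Both theorems concern the domain and the data described above. Neither involves a smallness or symmetry assumption, or a condition on the individual fluxes $F_i$.

\begin{theorem}\label{TI}
In case (I), assume \eqref{coef} and \eqref{HI}. If $\Phi=0$, then \eqref{e1}--\eqref{bc} has a weak solution.
\end{theorem}

\begin{theorem}\label{TC}
In case (C), assume \eqref{coef}, \eqref{HC} and $b^-\not\equiv0$. Suppose that either
\[
\Phi>0\ \text{ and }\ \gamma>\frac{m+1}\alpha,\qquad\text{or}\qquad\Phi=0\ \text{ and }\ \gamma>\frac{m+1}\alpha+1.
\]
Then \eqref{e1}--\eqref{bc} has a weak solution.
\end{theorem}

\begin{remark}\rm
Theorem \ref{TI} covers the law $\mu,\kappa\sim\sqrt{1+\theta}$ of kinetic theory. It also covers a constant conductivity with a viscosity that equals an arbitrarily small constant up to an arbitrarily high temperature, and then grows logarithmically. The proof only needs $\liminf_{\theta\to\infty}\mu(\theta)$ to exceed a number depending on $\Omega$, $\uu_B$, $\ff$ and $\underline\mu$. It does not settle Leray's problem for constant viscosity.

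For $\mu\sim1+\theta$ and $\kappa\sim1+\theta^3$, Theorem \ref{TC} requires $\gamma>4$ if $\Phi>0$ and $\gamma>5$ if $\Phi=0$. We make no claim for smaller $\gamma$ or for $\Phi<0$, and we do not prove the total energy equation in case (C).
\end{remark}

\section{Regularized problem}

The proofs go as follows.
\begin{enumerate}
\item We use a Galerkin method for the velocity. In case (I) we also truncate the viscosity. In case (C) we add diffusion and damping to the continuity equation.
\item The ballistic energy balance bounds the entropy production with the weight $d$. By Lemma \ref{Korn}, this controls the convective term. In case (I) the estimates then close. In case (C) the dissipation is bounded by a power of the density.
\item In case (C) the mass is not prescribed. For $\Phi=0$ we bound it by locating a set of low density near the outflow boundary.
\item We remove the regularizations.
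\end{enumerate}

\subsection{The approximate system}

Let $X_n\subset C_c^\infty(\Omega;\mathbb R^3)$ be increasing finite-dimensional spaces. We look for $\uu=\UU+\vv$ with $\vv\in X_n$, and for a positive $\theta\in C^1(\overline\Omega)$ with $K(\theta)\in W^{2,4}(\Omega)$, such that
\begin{align}
&\io\big[(\jj\cdot\nabla)\uu\cdot\bphi+\Ss:\nabla\bphi-p\Div\bphi-\rho\ff\cdot\bphi\big]=0\quad\text{for all }\bphi\in X_n,\label{a2}\\
&c_v\jj\cdot\nabla\theta-\Delta K(\theta)=\Ss:\nabla\uu-\rho\theta\Div\uu\ \text{ in }\Omega,\qquad\theta=\theta_B\ \text{ on }\partial\Omega.\label{a3}
\end{align}

\noindent$\bullet$ In case (I), the $X_n$ consist of solenoidal fields, and their union is dense in the solenoidal subspace of $W^{1,2}_0$. We set $\rho=\rho_\Gamma=1$, $\jj=\uu$, $\eps=0$, and we drop $p$. We replace $\mu$ by $\mu_k=\min\{\mu,k\}$, where $k\ge\underline\mu$.

\smallskip\noindent$\bullet$ In case (C), the union of the $X_n$ is dense in $C^1_c(\Omega)$ for the $C^1$ norm. For $0<\eps\le1$ we put
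\[
\omega=\eps^\gamma,\qquad\jj=\rho\uu-\omega\nabla\rho,
\]
and determine $\rho$ from
\begin{equation}\label{a1}
\Div\jj=-\eps\rho\ \text{ in }\Omega,\qquad\omega\partial_\nn\rho=b^-(\rho_B-\rho)\ \text{ on }\partial\Omega.
\end{equation}
We set $\rho_\Gamma=\rho$ on $\{b>0\}$ and $\rho_\Gamma=\rho_B$ elsewhere on $\partial\Omega$. Then $\jj\cdot\nn=\rho_\Gamma b$.

\begin{lemma}\label{dens}
For $\uu\in C^1(\overline\Omega)$ with trace $\uu_B$, problem \eqref{a1} has a unique solution $\rho\in W^{2,4}(\Omega)$. It is positive on $\overline\Omega$ if $b^-\not\equiv0$, and zero otherwise.
\end{lemma}

\begin{proof}
The adjoint problem is $-\omega\Delta\phi-\uu\cdot\nabla\phi+\eps\phi=g$ with $\omega\partial_\nn\phi+b^+\phi=0$. It obeys the maximum principle. The Fredholm alternative and elliptic regularity therefore give existence and uniqueness. For $g\ge0$ we have $\io\rho g=\ib b^-\rho_B\phi\ge0$, so $\rho\ge0$. If $b^-\not\equiv0$, then $\rho\not\equiv0$. Interior zeros are excluded by the strong maximum principle. At a boundary zero we would have $\partial_\nn\rho\ge0$, contrary to Hopf's lemma.
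\end{proof}

\subsection{Balance laws}

In this subsection and the next, $(\rho,\uu,\theta)$ is any solution of the approximate system. Constants do not depend on $n$, $k$ or $\eps$. We denote the viscous dissipation by
\[
\PP=\io\Ss:\nabla\uu.
\]
Since $\|\nabla\vv\|_2^2\le2\|\Dd\vv\|_2^2$, and by \eqref{coef},
\begin{equation}\label{basic}
\|\uu\|_{W^{1,2}}^2\le C(1+\PP),\qquad|\Ss|^2\le C(1+\theta)^\alpha\,\Ss:\nabla\uu.
\end{equation}

\noindent{\bf I. Mass.} In case (C), integrating \eqref{a1} gives
\begin{equation}\label{mass}
\eps\io\rho+\ib b^+\rho=M:=\ib b^-\rho_B.
\end{equation}
Thus $\|\jj\cdot\nn\|_{L^1(\partial\Omega)}\le C$ in both cases. Let $B\in C^2(0,\infty)$ be convex and let $\psi\ge0$ be Lipschitz. We multiply \eqref{a1} by $B'(\rho)\psi$ and use $B(\rho)+B'(\rho)(\rho_B-\rho)\le B(\rho_B)$ on $\{b<0\}$. With $B$ and its derivatives evaluated at $\rho$, this gives
\begin{equation}\label{ren}
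\io\big[\omega B''|\nabla\rho|^2+(\rho B'-B)\Div\uu+\eps\rho B'\big]\psi+\ib B(\rho_\Gamma)b\,\psi
\le\io\big(B\uu-\omega\nabla B(\rho)\big)\cdot\nabla\psi.
\end{equation}

\noindent{\bf II. Kinetic energy.} Put
\[
\mathcal W=\io\Big[(\Ss-p\mathbb I):\nabla\UU-(\jj\cdot\nabla)\UU\cdot\vv+\rho\ff\cdot\vv\Big].
\]
We take $\bphi=\vv$ in \eqref{a2} and note that $\io(\jj\cdot\nabla)\vv\cdot\vv=\frac\eps2\io\rho|\vv|^2\ge0$. In case (I) we get $\PP=\mathcal W$. In case (C) we add \eqref{ren} with $B=\rho^\gamma/(\gamma-1)$ and $\psi=1$, and get
\begin{equation}\label{kin}
\PP-\io\rho\theta\Div\uu+\ib\frac{\rho_\Gamma^\gamma}{\gamma-1}\,b+\io\big(\eps\rho^\gamma+\omega\rho^{\gamma-2}|\nabla\rho|^2\big)\le\mathcal W.
\end{equation}

\noindent{\bf III. Ballistic energy.} Let $h\in C^1(0,\infty)$, $\phi\in C^1(\overline\Omega)$ and $\iota\in\{0,1\}$ satisfy $\phi\,h(\theta_B)=\iota$ on $\partial\Omega$. Multiplying \eqref{a3} by $\phi\,h(\theta)-\iota$, which vanishes on the boundary, we obtain
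\begin{multline}\label{bal}
\io\phi\big(h(\theta)\Ss:\nabla\uu-h'(\theta)\kappa|\nabla\theta|^2\big)
=\io h(\theta)\big(\kappa\nabla\theta\cdot\nabla\phi+c_v\phi\,\jj\cdot\nabla\theta+\phi\rho\theta\Div\uu\big)\\
+\iota\Big(\PP-\io\rho\theta\Div\uu-c_v\io\jj\cdot\nabla\theta\Big).
\end{multline}
For $h=1/\theta$ and $\iota=1$ this is the ballistic energy balance with reference temperature $\phi$. The case $\iota=0$ describes how that balance changes when the reference temperature is raised inside $\Omega$. For the convective terms we use
\begin{equation}\label{conv}
\io\phi\,\jj\cdot\nabla H(\theta)=\io H(\theta)\big(\eps\rho\phi-\jj\cdot\nabla\phi\big)+\ib H(\theta_B)\phi\,\jj\cdot\nn,
\end{equation}
valid for $H\in C^1(0,\infty)$. In particular $-\io\jj\cdot\nabla\theta\le C$.

\subsection{Uniform bounds}

\begin{prop}\label{PI}
In case (I), let $Z=(K(\theta)-K(\max\theta_B))^+$. There is $k_0$ such that, for $k\ge k_0$ and $r<3/2$,
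\[
\PP+\|\uu\|_{W^{1,2}}+\|Z\|_{W^{1,r}}\le C_r.
\]
\end{prop}

\begin{proof}
{\bf Step 1.} Multiply \eqref{a3} by $\min\{Z,\ell\}$. The convective term vanishes by \eqref{conv}, so $\io|\nabla\min\{Z,\ell\}|^2\le\ell\PP$ for all $\ell>0$. Lemma \ref{BG} gives $\|Z\|_{W^{1,r}}\le C_r\PP$. Hence $\io(1+\theta)^{m+1}\le C(1+\PP)$. From $\PP=\mathcal W$ and Young's inequality,
\begin{equation}\label{I1}
\PP\le C\Big(1+\io\mu_k(\theta)+\|\vv\|_3^2\Big)\le C(1+\PP)^{\frac\alpha{m+1}}+C_1\|\vv\|_3^2.
\end{equation}

{\bf Step 2.} In \eqref{bal} take $h=(1+\theta)^{-m-2}$, $\phi=w$ and $\iota=0$. The primitives $H=\int_0^\theta h$ and $G=\int_0^\theta h\kappa$ are bounded. Integrating by parts and using $h'\le0$,
\[
\io w\,h(\theta)\Ss:\nabla\uu\le\io G(\theta)+\ib G(\theta_B)\partial_\nn w-c_v\io H(\theta)\,\jj\cdot\nabla w\le C(1+\PP)^{1/2}.
\]
For $\Lambda>0$ let $\mu_\Lambda=\inf_{\theta\ge\Lambda}\mu(\theta)$. We use the last inequality on $\{\theta\le\Lambda\}$ and the definition of $\PP$ on $\{\theta>\Lambda\}$. This gives
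\[
\io d\,|\Dd\uu|^2\le C(1+\Lambda)^{m+2}(1+\PP)^{1/2}+\frac{C\PP}{\min\{k,\mu_\Lambda\}}.
\]

{\bf Step 3.} By Lemma \ref{Korn}, for every $\Theta\ge1$,
\[
\|\vv\|_3^2\le C_2\log(1+\Theta)\Big(\frac1\Theta+\frac1{\min\{k,\mu_\Lambda\}}\Big)\PP+C(\Theta,\Lambda)(1+\PP)^{1/2}.
\]
The constants $C_1,C_2$ depend only on $\Omega$, $\UU$, $\ff$ and $\underline\mu$. First choose $\Theta$ with $C_1C_2\log(1+\Theta)/\Theta\le1/4$. Next put $k_0=\underline\mu+4C_1C_2\log(1+\Theta)$. Finally use \eqref{HI} to choose $\Lambda$ with $\mu_\Lambda\ge k_0$. Then \eqref{I1} becomes
\[
\tfrac12\PP\le C(1+\PP)^{\frac\alpha{m+1}}+C(1+\PP)^{1/2}.
\]
Since $\alpha<m+1$, this bounds $\PP$.
\end{proof}

\begin{prop}\label{PC}
In case (C), let $\Phi\ge0$, $\gamma>\nu$ and $R=1+\|\rho\|_\gamma$. For every $\tau>0$,
\begin{multline}\label{key}
\PP+\|\uu\|_{W^{1,2}}^2+\|\theta\|_{m+1}^{m+1}+\io(1+\theta)^{m-1-\alpha}|\nabla\theta|^2+R^{-2}\|\jj\|_2^2\\
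+(\Phi+\eps)\io\rho^\gamma+\omega\io(1+\rho^{\gamma-2})|\nabla\rho|^2+\ib b^+\rho^\gamma\le C_\tau R^{\nu+\tau}.
\end{multline}
\end{prop}

\begin{proof}
Put
\[
T=1+\|\theta\|_{m+1},\qquad N=2+\PP+T^{m+1}+R^\nu,\qquad\Theta=N^{1/\nu},\qquad V=N^{1/4}+\|\uu\|_3.
\]
Let $T_*=N^{1/(m+1)}$. Since $m\ge3$ and $\alpha\le1$,
\begin{equation}\label{scales}
T\le T_*,\qquad R\le\Theta=T_*^\alpha,\qquad\Theta T_*=T_*^{1+\alpha}\le N^{1/2},\qquad V\le CN^{1/2}.
\end{equation}
We also have $\|\rho\|_4\le CR$ and $\|\theta\|_4\le CT$. Therefore
\begin{equation}\label{comp}
\io\rho\theta|\Div\uu|\le CRTN^{1/2}\le CRN/\Theta.
\end{equation}

{\bf Step 1. The mass flux.} Inequality \eqref{ren} with $B=\rho^2$ and $\psi=1$ gives
\[
\omega\|\nabla\rho\|_2^2\le C+\io\rho^2|\Div\uu|\le CR^2N^{1/2}\le CN.
\]
Hence $\|\jj\|_{3/2}\le CRV$ and $\|\jj\|_2\le CRN^{1/2}$.

{\bf Step 2. The power input.} By \eqref{basic}, $\|\Ss\|_1\le CTN^{1/2}\le CN/\Theta$. Moreover $\io p\Div\UU\ge\Phi|\Omega|^{-1}\io\rho^\gamma$. So \eqref{kin} and \eqref{comp} yield
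\begin{equation}\label{C1}
\PP+(\Phi+\eps)\io\rho^\gamma+\omega\io\rho^{\gamma-2}|\nabla\rho|^2+\ib b^+\rho^\gamma\le CR\Big(\frac N\Theta+V^2\Big).
\end{equation}
Next take $h=1$, $\phi=w$ and $\iota=0$ in \eqref{bal}. We have $\io\nabla K(\theta)\cdot\nabla w=\io K(\theta)+\ib K(\theta_B)\partial_\nn w$. By \eqref{conv}, $-\io w\,\jj\cdot\nabla\theta\le C\|\theta\|_3\|\jj\|_{3/2}\le CRTN^{1/2}$. Hence $T^{m+1}\le C(\PP+RN/\Theta)$. Also $R^\nu\le R\Theta^{\nu-1}=RN/\Theta$. Together with \eqref{C1}, this gives
\begin{equation}\label{C2}
N\le CR\Big(\frac N\Theta+V^2\Big).
\end{equation}

{\bf Step 3. A hot reference temperature.} Let $\phi_0$ be the harmonic function with boundary value $(1+\theta_B)^\alpha$. In \eqref{bal} take
\[
h=(1+\theta)^{-\alpha},\qquad\phi=\phi_0+\Theta w,\qquad\iota=1.
\]
Since $\phi\ge1+c\Theta d$, the left-hand side is at least $c\mathcal D$, where
\[
\mathcal D=\io(1+\Theta d)\big(|\Dd\uu|^2+(1+\theta)^{m-1-\alpha}|\nabla\theta|^2\big).
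\]
The last bracket in \eqref{bal} is at most $CN$, by \eqref{scales} and \eqref{comp}. The primitives of $h\kappa$ and $h$ satisfy
\[
G(\theta)\le C(1+\theta)^{m+1-\alpha},\qquad H(\theta)\le2(1+\theta)^{1-\alpha/2}.
\]
Using \eqref{conv} and \eqref{scales}, we bound the other three terms:
\begin{align*}
\io\nabla G(\theta)\cdot\nabla\phi&=\Theta\io G(\theta)+\ib G(\theta_B)\partial_\nn\phi\le C\Theta T_*^{m+1-\alpha}=CN,\\
\io\phi\,\jj\cdot\nabla H(\theta)&\le C\Theta T_*^{1-\alpha/2}RV\le CT_*^{1+\alpha}\Theta^{1/2}V\le C(N\Theta)^{1/2}V,\\
\io\phi\,h(\theta)\rho\theta|\Div\uu|&\le C\Theta RT_*^{1-\alpha}N^{1/2}\le CN.
\end{align*}
Thus $\mathcal D\le C(N+(N\Theta)^{1/2}V)$.

{\bf Step 4. Conclusion.} Lemma \ref{Korn} gives
\[
\Theta V^2\le C\Theta N^{1/2}+C(\mathcal D+\Theta)\log N\le C\big(N+(N\Theta)^{1/2}V\big)\log N.
\]
By Young's inequality, $\Theta V^2\le CN\log^2N$. Now \eqref{C2} reads $N^{1/\nu}\le CR\log^2N$. It follows that $N\log^2N\le C_\tau R^{\nu+\tau}$ for every $\tau>0$. Each term on the left of \eqref{key} is at most $CN\log^2N$, by Step 1, \eqref{C1} and the bound for $\mathcal D$.
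\end{proof}

\begin{lemma}\label{ent}
Assume $k\ge k_0$ in case (I), and $R\le R_0$ in case (C). Then, with constants that may depend on $R_0$,
\begin{equation}\label{sig}
\io\sigma+\|\log\theta\|_{W^{1,2}}\le C.
\end{equation}
In case (C), moreover, every Lipschitz function $\psi\ge0$ satisfies
\begin{equation}\label{log}
\io\psi\rho\Div\uu+\ib\psi\,b\,\rho_\Gamma\log\rho_\Gamma\le\io\rho\log\rho\;\uu\cdot\nabla\psi+C\eps\|\psi\|_{W^{1,\infty}}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{bal} take $h=1/\theta$, $\iota=1$, and a fixed positive extension $\phi$ of $\theta_B$. The left-hand side is $\io\phi\sigma$. The first two terms on the right are at most $\frac12\io\phi\sigma+C\io(\kappa(\theta)+|\jj|^2)$. All remaining quantities are bounded by Propositions \ref{PI} and \ref{PC}. This and Poincar\'e's inequality prove \eqref{sig}.

Inequality \eqref{ren} with $B=\rho\log\rho$ and $\psi=1$ gives $\omega\io|\nabla\rho|^2/\rho\le C$. By the Cauchy--Schwarz inequality, $\omega\|\nabla(\rho\log\rho)\|_1\le C\sqrt\omega\le C\eps$. Using \eqref{ren} again with general $\psi$ gives \eqref{log}.
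\end{proof}

\subsection{Solvability}

\begin{theorem}
Under the assumptions of Theorem \ref{TI} or \ref{TC}, the approximate system has a solution for every $n$ and every $k\ge k_0$, respectively $0<\eps\le1$.
\end{theorem}

\begin{proof}
Extend $\kappa$ by $\kappa(0)$ to negative arguments. For $\lambda\in[0,1]$ and $(\vv,\vartheta)\in X_n\times C^1(\overline\Omega)$, put $\uu=\lambda\UU+\vv$. In case (I) let $\rho=\lambda$ and $\jj=\lambda\uu$. In case (C) define $\rho$ and $\jj$ by \eqref{a1} with $\lambda b$ in place of $b$. The operator in \eqref{a1} is invertible and depends continuously on $(\lambda,\vv)$, so $\rho\in W^{2,4}$ does too. Now find $\hat\uu=\lambda\UU+\hat\vv$, with $\hat\vv\in X_n$, and then $\hat\theta$, from
\begin{align*}
&\io\Ss(\vartheta^+,\nabla\hat\uu):\nabla\bphi=\io\big[p(\rho,\vartheta^+)\Div\bphi+\rho\ff\cdot\bphi-(\jj\cdot\nabla)\uu\cdot\bphi\big]\quad(\bphi\in X_n),\\
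&-\Delta K(\hat\theta)=\Ss(\vartheta^+,\nabla\hat\uu):\nabla\hat\uu-\rho\vartheta^+\Div\hat\uu-c_v\jj\cdot\nabla\vartheta,\qquad\hat\theta|_{\partial\Omega}=\theta_B.
\end{align*}
The map $(\lambda,\vv,\vartheta)\mapsto(\hat\vv,\hat\theta)$ is continuous. It is compact because $W^{2,4}(\Omega)$ embeds compactly in $C^1(\overline\Omega)$. For $\lambda=0$ we have $\rho=0$ and $\jj=0$, so the map is constant.

Consider a fixed point with $\lambda>0$, and let $Y=K(\theta)$. Then $Y>0$ on $\partial\Omega$, and
\[
-\Delta Y+c_v\kappa(\theta)^{-1}\jj\cdot\nabla Y\ge-C'Y^+
\]
for some $C'$. The weak maximum principle gives $Y\ge0$, and the strong one gives $Y>0$.

Propositions \ref{PI} and \ref{PC} apply uniformly in $\lambda$, with $\lambda\Phi$ in place of $\Phi$. Indeed, their proofs use only an upper bound for $\|\UU\|_{C^1}$ and the sign of $\Div\UU$, together with $\Div\jj=0$, $|\jj|\le|\uu|$ and $\rho\le1$ in case (I). In case (C), \eqref{key} gives $\eps R^\gamma\le CR^{\nu+\tau}$, which bounds $R$ if $\tau<\gamma-\nu$.

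So, for fixed $n$ and $k$ or $\eps$, the quantities $\|\uu\|_{C^1}$, $\|\rho\|_{C^1}$ and $\|Y\|_1$ are bounded. Since $|\Delta Y|\le C(1+Y+|\nabla Y|)$, elliptic estimates and interpolation bound $Y$ in $W^{2,4}$. The Leray--Schauder theorem now gives a fixed point for $\lambda=1$.
\end{proof}

\section{Passing to the limit}

We pass to subsequences without comment. The entropy and ballistic energy inequalities are postponed to Section \ref{last}, where both cases are treated together.

\subsection{The incompressible fluid: $n\to\infty$ and $k\to\infty$}

By Proposition \ref{PI} and \eqref{sig}, $\uu$ is bounded in $W^{1,2}$ and $K(\theta)$ is bounded in $W^{1,r}$ for $r<3/2$, uniformly in $n$ and $k\ge k_0$. In each of the two limits, therefore, $\uu$ converges strongly in $L^r$ for $r<6$. The temperature converges a.e.\ and in $L^r$ for $r<3(m+1)$. As $\alpha<m+1$, the factor $\sqrt{\mu_k(\theta)}$ converges in $L^6$. Since $\PP$ is bounded, $\Ss$ converges weakly in $L^{3/2}$ to the stress of the limit.

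\smallskip\noindent$\bullet$ Fix $k$ and let $n\to\infty$. Call the limit $(\uu_k,\theta_k)$. Its stress lies in $L^2$, so \eqref{a2} holds for all solenoidal $\bphi\in W^{1,2}_0$. Taking $\bphi=\vv_k$ gives $\PP=\mathcal W$ for the limit. The same identity holds for every $n$, and $\mathcal W$ converges. Hence $\PP$ converges, and $\sqrt{\mu_k(\theta)}\,\Dd\uu$ converges strongly in $L^2$. Consequently the limit satisfies \eqref{a3} in the sense of distributions.

By de Rham's theorem there is $p_k\in L^2$ with zero mean such that the momentum equation holds for all $\bphi\in W^{1,2}_0$. Testing it with $\phi\,\uu_k$, where $\phi\in C^1_c(\Omega)$, and adding \eqref{a3}, we obtain \eqref{w5} with viscosity $\mu_k$.

\smallskip\noindent$\bullet$ Let $k\to\infty$. By the momentum equation and Lemma \ref{Bog}, $p_k$ is bounded in $L^{3/2}$. In \eqref{w5}, the weakly convergent factors $p_k$ and $\Ss$ are multiplied by $\uu_k$, which converges in $L^3$. So the limit $(\uu,\theta,p)$ satisfies \eqref{w1}, \eqref{w2} and \eqref{w5}.

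\subsection{The compressible fluid: $n\to\infty$}

Fix $\eps$. As noted above, \eqref{key} bounds $R$ independently of $n$. Thus $\uu$, $\rho$, $\rho^{\gamma/2}$, $\theta$ and $(1+\theta)^{(m+1-\alpha)/2}$ are bounded in $W^{1,2}$. We obtain a limit $(\rho_\eps,\uu_\eps,\theta_\eps)$, and the convergence is strong in $L^\gamma\times L^4\times L^{m+1}$. The traces of $\rho$ converge in $L^2(\partial\Omega)$, and $\jj$ and $\Ss$ converge weakly in $L^2$ and $L^{3/2}$.

The limit satisfies the weak form of \eqref{a1}, as well as \eqref{mass}. It satisfies \eqref{key} with $R=1+\|\rho_\eps\|_\gamma$, by lower semicontinuity. To pass to the limit in \eqref{a2}, we use
\begin{equation}\label{divform}
\io(\jj\cdot\nabla)\uu\cdot\bphi=\io\big[\eps\rho\uu\cdot\bphi-(\uu\otimes\jj):\nabla\bphi\big].
\end{equation}
This identity remains valid for the limit. Hence \eqref{a2} holds for the limit and for all $\bphi\in W^{1,r}_0$, $r>3$.

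\subsection{Uniform bound for the density}

\begin{prop}\label{R0}
Under the assumptions of Theorem \ref{TC}, $\|\rho_\eps\|_\gamma\le C$ for all small $\eps$.
\end{prop}

\begin{proof}
If $\Phi>0$, this follows from \eqref{key} with $\tau<\gamma-\nu$. Let $\Phi=0$, so that $b^+\not\equiv0$ and $\gamma>\nu+1$. We omit the index $\eps$. Choose $\tau>0$ so small that
\begin{equation}\label{tau}
(\nu+\tau)\Big(1+\frac1\nu+\tau\Big)<\gamma.
\end{equation}
Let $N=C_\tau R^{\nu+\tau}$ now denote the right-hand side of \eqref{key}, with $C_\tau\ge1$, and put $\delta=\delta_0/N$. We have $\eps R^\gamma\le CN$ and $\gamma-\nu-\tau>1$. Hence $R\le C/\eps$ and $N\le C\eps^{-\gamma}$. The choice $\omega=\eps^\gamma$ therefore ensures
\begin{equation}\label{om}
\omega\le C\delta.
\end{equation}

{\bf Step 1. A set of low density.} Fix $\zeta\in C^2(\overline\Omega)$ with $0\le\zeta\le1$, $\zeta b^-=0$ on $\partial\Omega$, and $c_0=\ib\zeta b^+>0$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Set
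\[
\rho_*=\frac{6M}{c_0},\qquad B(\rho)=\Big[\Big(1-\frac\rho{\rho_*}\Big)^+\Big]^3,\qquad\psi=\zeta\,\chi\Big(\frac d\delta\Big),\qquad E=\{d<\delta,\ \rho<\rho_*\}.
\]
Since $B(\rho)\ge1-3\rho/\rho_*$, identity \eqref{mass} gives $\ib B(\rho_\Gamma)b\,\psi\ge c_0/2$. We apply \eqref{ren} to the Galerkin solutions, integrate the last term by parts, and let $n\to\infty$. As $\partial_\nn\psi=\partial_\nn\zeta$, we get
\[
\frac{c_0}2\le\io\big[(B-\rho B')\psi\Div\uu-\eps\rho B'\psi+B\uu\cdot\nabla\psi+\omega B\Delta\psi\big]+C\omega.
\]
The integrand vanishes outside $E$. By \eqref{om} it is bounded by $C(|\nabla\uu|+|\vv|/d+1/\delta)$. For small $\eps$, Hardy's inequality then gives $c_0/4\le C(|E|N)^{1/2}+C|E|N$. Hence
\begin{equation}\label{E}
|E|\ge c/N.
\end{equation}

{\bf Step 2. The mean pressure.} Let $\langle p\rangle$ be the mean of $p$ over $\Omega$. We test \eqref{a2} with the field $\bphi$ that Lemma \ref{Bog} associates with $E$:
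\[
|E|\langle p\rangle=\int_Ep-\io\Ss:\nabla\bphi-\io\big[(\jj\cdot\nabla)\uu-\rho\ff\big]\cdot\bphi.
\]
Let $\frac1r=\frac12+\frac1{2\nu}$. Then $\|\Ss\|_r\le CN^{1/r}$ by \eqref{basic} and \eqref{key}. Using \eqref{E} and $R\le N^{1/\nu}$, we find
\begin{align*}
\frac1{|E|}\int_Ep&\le C+C|E|^{-\frac1{m+1}}\|\theta\|_{m+1}\le CN,\\
\frac1{|E|}\|\Ss\|_r\|\nabla\bphi\|_{r'}&\le CN^{1/r}|E|^{-1/r}\le CN^{1+1/\nu},\\
\frac1{|E|}\big(\|\jj\|_2\|\nabla\uu\|_2+\|\rho\ff\|_1\big)\|\bphi\|_\infty&\le CRN^2\delta^{1-\tau}\le CN^{1+1/\nu+\tau}.
\end{align*}
Thus $R^\gamma\le C(1+\langle p\rangle)\le CN^{1+1/\nu+\tau}$, and \eqref{tau} bounds $R$.
\end{proof}

\subsection{Pointwise convergence of the density as $\eps\to0$}

The left-hand side of \eqref{key} is now bounded independently of $\eps$. Hence $\uu_\eps\to\uu$ and $\theta_\eps\to\theta$ weakly in $W^{1,2}$ and strongly in $L^4$ and $L^{m+1}$, respectively, while $\omega\nabla\rho_\eps\to0$ in $L^2$. The stress and $\uu_\eps\otimes\jj_\eps$ are bounded in $L^{3/2}$. By \eqref{a2}, \eqref{divform} and Lemma \ref{Bog}, so is $p_\eps$. Therefore $\rho_\eps\to\rho$ weakly in $L^{3\gamma/2}$, and the traces converge weakly in $L^\gamma(\partial\Omega;b^+{\rm d}S)$ to some $\rho_\Gamma$. We set $\rho_\Gamma=\rho_B$ on $\{b\le0\}$. Then \eqref{w1} holds, and \eqref{w2} holds with $\overline p$ in place of $p$. Here a bar denotes a weak limit.

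\smallskip\noindent{\bf Step 1. The effective viscous flux.} Put $a=\frac43\mu+\eta$, $\mu_\eps=\mu(\theta_\eps)$ and $\mathcal F_\eps=p_\eps-a(\theta_\eps)\Div\uu_\eps$. For $\mu,\uu\in W^{1,2}$ one has, by approximation,
\[
\partial_i\partial_l(\mu\,\partial_iu_l)=\Delta(\mu\Div\uu)+\partial_i\big(\partial_l\mu\,\partial_iu_l-\partial_i\mu\Div\uu\big).
\]
The divergence of the momentum equation is therefore $\Delta\mathcal F_\eps=\Div\mathbf g_\eps$, where
\[
\mathbf g_\eps=2\big(\partial_l\mu_\eps\nabla u_{\eps,l}-\nabla\mu_\eps\Div\uu_\eps\big)+\rho_\eps\ff-(\jj_\eps\cdot\nabla)\uu_\eps.
\]
This field is bounded in $L^1$ because $\mu$ is Lipschitz. So $\mathcal F_\eps$ is the sum of a harmonic function and the convolution of $1_\Omega\mathbf g_\eps$ with a locally integrable kernel. Both parts are bounded in $L^1(\Omega)$ and precompact in $L^1_{\rm loc}(\Omega)$. Being bounded in $L^{3/2}$, $\mathcal F_\eps$ converges strongly in $L^r$ for $r<3/2$. Hence $\overline{\rho\mathcal F}=\rho\,\overline{\mathcal F}$, that is,
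\begin{equation}\label{evf}
Q:=\overline{\rho\Div\uu}-\rho\Div\uu=\frac1{a(\theta)}\Big[\overline{\rho^{\gamma+1}}-\rho\,\overline{\rho^\gamma}+\theta\big(\overline{\rho^2}-\rho^2\big)\Big].
\end{equation}
Both differences in the bracket are non-negative. We claim that $Q=0$.

\smallskip\noindent{\bf Step 2. Reduction to the inflow boundary.} By Proposition \ref{R0}, inequality \eqref{log} holds for large $n$ with a constant independent of $\eps$. Let $n\to\infty$ and then $\eps\to0$. For Lipschitz $\psi\ge0$ with $b^+\psi=0$ on $\partial\Omega$ we get
\begin{equation}\label{loglim}
\io\psi\,\overline{\rho\Div\uu}\le\io\overline{\rho\log\rho}\;\uu\cdot\nabla\psi+\ib\psi\,b^-\rho_B\log\rho_B.
\end{equation}
On the other hand, $\rho\in L^6$, $\uu\in W^{1,2}$ and $\Div(\rho\uu)=0$. By the DiPerna--Lions theory \cite{DL}, this implies $\Div(\rho\log\rho\,\uu)+\rho\Div\uu=0$ in the sense of distributions in $\Omega$. Let
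\[
A=\overline{\rho\log\rho}-\rho\log\rho\ge0,\qquad\psi_\delta=\min\{d/\delta,1\},\qquad L_\delta=\{d<\delta\}.
\]
Then $A\in L^2$. Subtracting the two relations gives
\[
\io\psi_\delta Q\le\frac1\delta\int_{L_\delta}A\,\uu\cdot\nabla d.
\]
Extend $b$ to $L_{\delta_0}$ by $b=-\UU\cdot\nabla d$, and put $\zeta_\delta=\min\{b^-/\sqrt\delta,1\}$. Then $\uu\cdot\nabla d\le\zeta_\delta b^-+\sqrt\delta+|\vv|$. For any $g\in L^2(\Omega)$, Hardy's inequality yields
\begin{equation}\label{small}
\frac1\delta\int_{L_\delta}|g|\big(\sqrt\delta+|\vv|\big)\le C\|g\|_{L^2(L_\delta)}\to0\quad\text{as }\delta\to0.
\end{equation}
It remains to show that $\delta^{-1}\int_{L_\delta}A\,\zeta_\delta b^-\to0$.

\smallskip\noindent{\bf Step 3. The inflow boundary.} Extend $\rho_B$ to a positive function in $C^1(\overline\Omega)$. By convexity,
\[
A_B:=\overline{\rho\log\rho}-(1+\log\rho_B)\rho+\rho_B\ge A.
\]
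Let $\chi_\delta=\zeta_\delta(1-\psi_\delta)$. We combine \eqref{loglim} for $\psi=\chi_\delta$, identity \eqref{w1} for $\phi=(1+\log\rho_B)\chi_\delta$, and the divergence theorem for $\rho_B\chi_\delta\uu$. The boundary terms cancel, and we are left with
\[
-\io A_B\,\uu\cdot\nabla\chi_\delta\le\io\chi_\delta\Big[\Div(\rho_B\uu)-\rho\uu\cdot\nabla\log\rho_B-\overline{\rho\Div\uu}\Big].
\]
The right-hand side tends to zero with $\delta$. Since $|\nabla\zeta_\delta|\le C/\sqrt\delta$, on $L_\delta$ we have
\[
-\uu\cdot\nabla\chi_\delta\ge\frac1\delta\Big[\zeta_\delta b^--C\big(\sqrt\delta+|\vv|\big)\Big].
\]
By \eqref{small}, $\delta^{-1}\int_{L_\delta}A_B\,\zeta_\delta b^-\to0$. This proves $Q=0$.

\smallskip
Now \eqref{evf} gives $\overline{\rho^{\gamma+1}}=\rho\,\overline{\rho^\gamma}$. Consequently
\[
\io|\rho_\eps-\rho|^{\gamma+1}\le\io(\rho_\eps^\gamma-\rho^\gamma)(\rho_\eps-\rho)\to0.
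\]
Thus $\overline p=p(\rho,\theta)$, and \eqref{w2} follows.

\subsection{Conclusion of the proofs: entropy and ballistic energy}\label{last}

For each $k$, respectively $\eps$, choose $n$ so large that the Galerkin solution lies within $1/k$, respectively $\eps$, of its limit as $n\to\infty$. The distance is measured in $L^4$ for $\uu$ and in $L^{m+1}$ for $\theta$. In case (C) it is also measured in $L^\gamma(\Omega)$ and $L^1(\partial\Omega)$ for $\rho$.

This diagonal sequence has the limit constructed above, and in case (C) it has $R\le R_0$ for a fixed $R_0$. It therefore obeys all the uniform bounds, including \eqref{sig}. In particular $\jj\to\rho\uu$ in $L^2$, and $\log\theta$ converges weakly in $W^{1,2}$. So the limit temperature is positive a.e.

Let $\iota\in\{0,1\}$, and let $0\le\phi\in C^1(\overline\Omega)$ satisfy $\phi=\iota\theta_B$ on $\partial\Omega$. We use \eqref{bal} with $h=1/\theta$, and \eqref{conv} with $H=\log\theta$ and $H=\theta$. In case (I) we substitute $\PP=\mathcal W$. In case (C) we substitute \eqref{kin} and \eqref{log}. The result is
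\begin{multline}\label{final}
\io\phi\,\sigma+\iota\ib(\rho e-\theta\rho s)(\rho_\Gamma,\theta_B)\,b\\
\le\iota\mathcal W+\io\big(\kappa(\theta)\nabla\log\theta-c_v\log\theta\;\jj+\rho\log\rho\;\uu\big)\cdot\nabla\phi+o(1).
\end{multline}

Consider the three quantities
\[
\sqrt{\mu/\theta}\;\Dd\uu,\qquad\sqrt{\eta/\theta}\;\Div\uu,\qquad\sqrt\kappa\;\nabla\log\theta,
\]
with $\mu_k$ in place of $\mu$ in case (I). Each is bounded in $L^2$ by \eqref{sig}. Each is the product of an a.e.\ convergent factor and a factor that converges weakly in $L^2$. By Egorov's theorem, each converges weakly in $L^2$ to the same expression formed with the limit. Hence $\io\phi\sigma$ is lower semicontinuous, and the limit has $\sigma\in L^1$.

The boundary integral is also lower semicontinuous, because $\rho e-\theta\rho s$ is convex in $\rho$ and $\rho_\Gamma$ is fixed where $b<0$. Finally, $\sqrt{\kappa(\theta)}$ and $\log\theta$ converge strongly in $L^2$, and $\Ss$ converges weakly in $L^1$. So the right-hand side of \eqref{final} converges. The case $\iota=0$ gives \eqref{w3}, and the case $\iota=1$ gives \eqref{w4}. This completes the proofs of Theorems \ref{TI} and \ref{TC}. \qed

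\appendix
\section{Some auxiliary lemmas}

We use the trace inequality on parallel surfaces, which holds uniformly for $0\le t\le\delta_0$:
\begin{equation}\label{tr}
\int_{\{d=t\}}|g|\le C\|g\|_{W^{1,1}(\Omega)}.
\end{equation}

\begin{lemma}[Weighted Korn inequality]\label{Korn}
For $\Theta\ge1$ and $\vv\in W^{1,2}_0(\Omega;\mathbb R^3)$,
\[
\|\vv\|_3^2\le C(\Omega)\,\frac{\log(1+\Theta)}\Theta\io(1+\Theta d)|\Dd\vv|^2.
\]
\end{lemma}

\begin{proof}
Let $\|\mathbf g\|_{3/2}\le1$. The operator $\Div\Dd=\frac12\Delta+\frac16\nabla\Div$ is strongly elliptic. Convolution with its fundamental solution gives $\mathbf z$ with $-\Div\Dd\mathbf z=\mathbf g$ in $\Omega$. By the Calder\'on--Zygmund inequality, $\|\mathbf z\|_{W^{2,3/2}(\Omega)}\le C$. Since $W^{1,3/2}\subset L^3$, the function $|\Dd\mathbf z|^2$ is bounded in $W^{1,1}$. So \eqref{tr} and the coarea formula give
\[
\io\frac{|\Dd\mathbf z|^2}{1+\Theta d}\le C\int_0^{\delta_0}\frac{{\rm d}t}{1+\Theta t}+\frac C{1+\Theta\delta_0}\le C\,\frac{\log(1+\Theta)}\Theta.
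\]
Now apply the Cauchy--Schwarz inequality to $\io\vv\cdot\mathbf g=\io\Dd\vv:\Dd\mathbf z$, and take the supremum over $\mathbf g$.
\end{proof}

\begin{lemma}[Bogovskii operator]\label{Bog}
There is a linear operator $\mathcal B$, bounded from the functions of zero mean in $L^r(\Omega)$ to $W^{1,r}_0(\Omega)$ for each $1<r<\infty$, such that $\Div\mathcal Bg=g$. If $E\subset\{d<\delta\}$ is measurable and $\delta\le\delta_0$, then $\bphi=\mathcal B[1_E-|E|/|\Omega|]$ satisfies
\[
\|\nabla\bphi\|_r\le C_r|E|^{1/r},\qquad\|\bphi\|_\infty\le C_\tau\delta^{1-\tau}\quad\text{for every }\tau>0.
\]
\end{lemma}

\begin{proof}
The operator is constructed in \cite[Theorem 10.11]{FN09}. It is shown there that, in addition, $\|\mathcal B\Div\mathbf h\|_r\le C\|\mathbf h\|_r$ whenever $\mathbf h,\Div\mathbf h\in L^r$ and $\mathbf h\cdot\nn=0$.

Let $g=1_E-|E|/|\Omega|$. The bound for $\nabla\bphi$ follows from $\|g\|_r\le C|E|^{1/r}$. By \eqref{tr}, $|\io g\psi|\le C\delta\|\psi\|_{W^{1,1}}$ for all $\psi$. Hence the solution of $\Delta z=g$, $\partial_\nn z=0$, satisfies $\|\nabla z\|_r\le C_r\delta$, by the $W^{1,r}$ estimate for the Neumann problem. Taking $\mathbf h=\nabla z$ gives $\|\bphi\|_r\le C_r\delta$. For $r>3$, the Gagliardo--Nirenberg inequality yields
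\[
\|\bphi\|_\infty\le C\|\bphi\|_r^{1-3/r}\|\nabla\bphi\|_r^{3/r}\le C_r\delta^{1-3/r}.\qedhere
\]
\end{proof}

\begin{lemma}[{\cite[Lemmas 4.1 and 4.2]{B6}}]\label{BG}
Let $0\le Z\in W^{1,2}_0(\Omega)$ satisfy $\io|\nabla\min\{Z,\ell\}|^2\le A\ell$ for all $\ell>0$. Then $\|Z\|_{W^{1,r}}\le C(r,\Omega)A$ for $1\le r<3/2$.
\end{lemma}

\end{document}
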